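\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\Lp{{\mathcal L}}
\def\Sm{{\mathcal S}}
\def\V{{\mathcal V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Simultaneous approximation from stationary estimates]{Simultaneous approximation via eigenspaces using only stationary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fefferman, Hajduk, and Robinson that damped, truncated expansions in the eigenfunctions of the Dirichlet Laplacian or the Stokes operator are bounded and convergent in Lebesgue and Sobolev norms at once. The original proof imports the $L^p$ theory of the heat and Stokes semigroups, and the description of the domains of the fractional powers of their generators. We assume neither. The $L^p$ bound is deduced from Parseval's identity by means of a partition of unity, integration by parts, and the classical estimates for the stationary problems. One argument covers both operators, in every dimension.
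\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simpler proof that a function on a smooth bounded domain $\Omega\subset\R^d$ can be approximated by finite sums of eigenfunctions in Lebesgue and Sobolev norms simultaneously, while keeping a Dirichlet boundary condition and, if required, zero divergence.

Let $A$ be the negative Dirichlet Laplacian or the Stokes operator, with orthonormal eigenfunctions $w_n$ and eigenvalues $\lambda_n$. The partial sums of $\sum_n\<u,w_n\>w_n$ converge in $L^2$. One cannot expect the same in $L^p$: even for multiple Fourier series, summation over $\lambda_n\le\lambda$ fails when $p\ne2$, by the ball multiplier theorem of Fefferman \cite{CLF}. Fefferman, Hajduk, \& Robinson \cite{FHR} therefore considered
\begin{equation}\label{ops}
\e^{-\theta A}u=\sum_n\e^{-\theta\lambda_n}\<u,w_n\>w_n,\qquad
\Pi_\theta u=\sum_{\lambda_n<\theta^{-2}}\e^{-\theta\lambda_n}\<u,w_n\>w_n.
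\end{equation}
They showed that both families are uniformly bounded, and converge to the identity as $\theta\to0^+$, in $L^p$ for $1<p<\infty$ and in Sobolev spaces of order up to two (with $d\le4$ in the Stokes case).

Their proof observes that the two operators in \eqref{ops} differ by a negligible amount, and then quotes the required properties of $\e^{-\theta A}$. The weight of the theorem rests on the quoted results, above all on
\begin{equation}\label{hard}
\|\e^{-\theta A}u\|_{L^p}\le C_p\|u\|_{L^p}\qquad(\theta>0)
\end{equation}
for the Stokes semigroup, which is itself part of the statement. This bound was obtained by Solonnikov \cite{Solonnikov} from potential theory, by Giga \cite{Giga} from a calculus of pseudodifferential operators, and by Farwig \& Sohr \cite{FS} from Fourier multiplier estimates in a half-space followed by perturbation and localisation; Geng \& Shen \cite{GS1} have taken the last route to $C^1$ domains. The recent approximation theorem of Khan, Gautam, \& Mohan \cite{KGM} for unbounded domains with boundary also quotes this theory, in its resolvent form.

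Here we prove \eqref{hard} directly, in about two pages, with no solution formula, no multiplier, and no change of coordinates. The resolvent $(I+zA)^{-1}$ has the natural length scale $\eps=|z|^{1/2}$. Suppose that it is uniformly bounded in $L^q$, as it is when $q=2$, and cut the data into pieces of diameter about $K\eps$. On each piece H\"older's and Sobolev's inequalities give an $L^p$ bound, $p>q$, at the cost of a factor $K^{d(1/q-1/p)}$. The errors made by cutting, those from the pressure included, carry a factor $K^{-1/p}$. If $p$ is close to $q$ then the gain beats the cost, and finitely many such steps reach any $p<\infty$.

Several of the ideas have earlier sources. The comparison of $\Pi_\theta$ with $\e^{-\theta A}$ is that of \cite{FHR}. Localisation at a large multiple of $\eps$ is the method of Masuda and Stewart (see \cite{Stewart}). It was adapted to the Stokes system by Abe, Giga, \& Hieber \cite{AGH} and refined by Geng \& Shen \cite{GS2} and Shen \cite{Shen26}; these authors control the pressure by the boundary values of the velocity gradient, as we do, but they assume the $L^q$ theory for some $q>d$ in order to reach $L^\infty$. Shen \cite{Shen12} extrapolates from $L^2$ by other means on Lipschitz domains, for $|1/p-1/2|$ up to a little more than $1/2d$. Moving the exponent in small steps by commuting with cut-off functions is a technique from the theory of infinite matrices, see Shin \& Sun \cite{ShinSun} and Sun \cite{Sun}. The projection that we use for the Sobolev norms is the device of Fujita \& Morimoto \cite{FujitaMorimoto}. What we believe to be new is the resulting derivation of \eqref{hard}, for every $p$, from the stationary estimates alone.

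Section \ref{abstract} treats the truncation in an abstract setting. In Section \ref{Lp} we list the stationary estimates that we assume and prove \eqref{hard}. The approximation theorem is stated and proved in Section \ref{main}. A reader who is content to quote \eqref{hard}, as in \cite{FHR}, can omit Sections \ref{scales} and \ref{resolvent}.

\section{Truncation in fractional power spaces}\label{abstract}

In this section $A$ is any positive self-adjoint operator with compact inverse on a Hilbert space $H$. For $\alpha\in\R$ the space $D(A^\alpha)$ consists of the sums $u=\sum\hat u_nw_n$ (formal, if $\alpha<0$) for which
$$
\|u\|_{D(A^\alpha)}^2:=\sum_n\lambda_n^{2\alpha}|\hat u_n|^2<\infty.
$$
Throughout the paper $T_\theta$ denotes either of the operators in \eqref{ops}.

\begin{lemma}\label{diagonal}
Let $\alpha\le\beta$.
\begin{itemize}
\item[(i)] $T_\theta$ is a contraction on $D(A^\alpha)$, converges strongly to the identity there as $\theta\to0^+$, and maps $D(A^\alpha)$ boundedly into $D(A^\beta)$ for each $\theta>0$.
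\item[(ii)] The norm of $\e^{-\theta A}-\Pi_\theta\colon D(A^\alpha)\to D(A^\beta)$ is bounded for $\theta>0$ and tends to zero as $\theta\to0^+$.
\end{itemize}
\end{lemma}

\begin{proof}
$T_\theta$ multiplies $\hat u_n$ by a number in $[0,\e^{-\theta\lambda_n}]$ that tends to $1$, which gives (i). If $\lambda\ge\theta^{-2}$ then $\theta\lambda\ge\sqrt\lambda$, so the norm in (ii) is at most $\sup_{\lambda\ge\theta^{-2}}\lambda^{\beta-\alpha}\e^{-\sqrt\lambda}$.
\end{proof}

This contains the abstract result \cite[Proposition 2.2]{FHR}. Indeed, if $\Lp$ is a Banach space with continuous inclusions $D(A^\beta)\subset\Lp\subset D(A^\alpha)$, then (ii) also holds for the operator norm on $\Lp$; so whenever $\e^{-\theta A}$ is uniformly bounded and tends strongly to the identity on $\Lp$, the same is true of $\Pi_\theta$.

\section{The Laplacian and Stokes operators in $L^p$}\label{Lp}

From now on $\Omega\subset\R^d$, $d\ge2$, is a smooth bounded domain with outward normal $\nu$. All exponents lie in $(1,\infty)$, and $p'=p/(p-1)$. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$, and `smooth' means smooth on $\overline\Omega$. The constants implied by $\lesssim$ depend only on $\Omega$ and on the indices of the spaces involved. Functions may be complex-valued; the pairing $\<u,v\>=\int_\Omega u\cdot v$ is bilinear, and the $w_n$ are chosen real.

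\subsection{Stationary estimates}

Let $\V$ be $C_c^\infty(\Omega)$ in the Laplacian case, and the space of divergence-free fields in $C_c^\infty(\Omega)^d$ in the Stokes case. Let $\Lp^p$ be the closure of $\V$ in $L^p$, so that $\Lp^p$ is $L^p(\Omega)$ or $L^p_\sigma(\Omega)$. Put $H=\Lp^2$, let $P$ be the orthogonal projection of $L^2$ onto $H$, and let $Q=I-P$. In both cases
$$
A=-P\Delta,\qquad D(A)=H^2\cap H^1_0\cap H,
$$
is an operator of the kind considered in Section \ref{abstract}. For the Laplacian $Q=0$, and all remarks below about divergence and normal components should be ignored.

We assume the following classical facts. None of them involves time or a spectral parameter.

\begin{itemize}
\item[(E1)] \emph{Elliptic regularity} (Agmon, Douglis, \& Nirenberg \cite{ADN}; Cattabriga \cite{Cattabriga}; see \cite[Theorem IV.6.1]{Galdi}). If $u\in D(A)$ and $Au\in W^{k,p}$, $k\ge0$, then $u\in W^{k+2,p}$ and $\|u\|_{k+2,p}\lesssim\|Au\|_{k,p}$.

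\item[(E2)] \emph{The Helmholtz decomposition and the Neumann problem} (Fujiwara \& Morimoto \cite{FujiwaraMorimoto}; \cite{ADN}). $P$ defines a bounded projection of $L^p$ onto $\Lp^p$. In the Stokes case, if $\phi$ is smooth then $Q\phi=\nabla\psi$, where $\psi$ is a smooth solution of $\Delta\psi=\dv\phi$, $\partial_\nu\psi=\phi\cdot\nu$. If $\phi$ is \emph{tangential}, meaning that $\phi\cdot\nu=0$ on $\partial\Omega$, then so is $Q\phi$, and $\|Q\phi\|_{1,p}\lesssim\|\dv\phi\|_p$.

\item[(E3)] \emph{The Gagliardo--Nirenberg and trace inequalities} (see \cite[Chapter 5]{AF}; for the last, apply the divergence theorem to $|w|^p$ times a smooth extension of $\nu$). For smooth $w$, and $a=d(1/q-1/p)\in(0,1)$,
\begin{gather*}
\|w\|_{1,p}^2\lesssim\|w\|_p\|w\|_{2,p},\qquad
\|w\|_p\lesssim\|w\|_q^{1-a}\|w\|_{1,q}^a,\\
\|w\|_{L^p(\partial\Omega)}\lesssim\|w\|_p^{1-1/p}\|w\|_{1,p}^{1/p}.
\end{gather*}
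\end{itemize}

Let $\Sm$ be the space of smooth elements of $H$; in the Stokes case these are divergence free and tangential. Since $\<u,\phi\>=\<u,P\phi\>$ for $u\in H$, (E2) gives
\begin{equation}\label{dual}
\|u\|_{p'}\lesssim\sup\{|\<u,g\>|:\ g\in\Sm,\ \|g\|_p\le1\},\qquad u\in\Sm.
\end{equation}

\subsection{Separation of scales}\label{scales}

For $r>0$ set
$$
[w]_{p,r}:=\|w\|_p+r\|w\|_{1,p},
$$
a norm suited to functions that vary on the length scale $r$. By (E3) and (E2), for all $r>0$,
\begin{gather}
\|w\|_p\lesssim r^{-a}[w]_{q,r},\qquad \|w\|_{L^p(\partial\Omega)}\lesssim r^{-1/p}[w]_{p,r},\label{scaled}\\
[Q\phi]_{p,r}\lesssim\|\phi\|_p+r\|\dv\phi\|_p\qquad\mbox{if $\phi$ is smooth and tangential}.\label{Q}
\end{gather}

Let $\Sigma=\{z\in\C\setminus\{0\}:|\arg z|\le3\pi/4\}$, and for $z\in\Sigma$ write
$$
R_z=(I+zA)^{-1},\qquad\eps=|z|^{1/2}.
$$
If $f\in\Sm$ and $w=R_zf$ then $zAw=f-w$. Repeated use of (E1) shows that $w\in\Sm$, and $w$ vanishes on $\partial\Omega$. Moreover $\eps^2\|w\|_{2,p}\lesssim\|f-w\|_p$ by (E1), so the first inequality in (E3) yields
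\begin{equation}\label{apriori}
[w]_{p,\eps}+\eps[\nabla w]_{p,\eps}\lesssim\|w\|_p+\|f\|_p.
\end{equation}
The next lemma says that $z\Delta w$ is small when tested against a function that varies on a scale much longer than $\eps$. This function need not vanish on the boundary.

\begin{lemma}\label{small}
If $f\in\Sm$, $w=R_zf$, $h$ is smooth, and $r=K\eps$ with $K\ge1$, then
$$
|z\<\Delta w,h\>|\lesssim K^{-1/p'}\big(\|w\|_p+\|f\|_p\big)[h]_{p',r}.
$$
\end{lemma}

\begin{proof}
Integrating by parts and using the trace inequality in \eqref{scaled} twice,
\begin{align*}
|z\<\Delta w,h\>|&\le\eps^2\|\nabla w\|_p\|\nabla h\|_{p'}+\eps^2\|\nabla w\|_{L^p(\partial\Omega)}\|h\|_{L^{p'}(\partial\Omega)}\\
&\lesssim\big(K^{-1}+K^{-1/p'}\big)\,\eps[\nabla w]_{p,\eps}\,[h]_{p',r}.
\end{align*}
Now apply \eqref{apriori}.
\end{proof}

\subsection{The resolvent and the semigroup}\label{resolvent}

\begin{proposition}\label{res}
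For every $p\in(1,\infty)$,
\begin{equation}\label{Rp}
\|R_zf\|_p\lesssim\|f\|_p\qquad\mbox{for all }z\in\Sigma,\ f\in\Sm.
\end{equation}
\end{proposition}

\begin{proof}
For $p=2$ this is Parseval's identity, since $|1+z\lambda_n|\ge1/\sqrt2$. As $\<R_zf,g\>=\<f,R_zg\>$, it follows from \eqref{dual} that \eqref{Rp} holds for $p$ if and only if it holds for $p'$. It is therefore enough to assume \eqref{Rp} for some exponent $q\ge2$ and to prove it for $p'$ whenever $q<p\le(1+\frac1{2d})q$. For such $p$,
$$
a:=d\Big(\frac1q-\frac1p\Big)\le\frac1{2p}.
$$

Take $f,g\in\Sm$ with $\|g\|_p\le1$, and let $u=R_zf$. We will estimate $\<u,g\>$. Let $r=K\eps$, where $K\ge1$ is to be chosen; no implied constant will depend on $K$. Fix a real $\chi\in C_c^\infty(\R^d)$ with $\sum_{j\in\Z^d}\chi(x-j)^2=1$, and put
$$
\chi_j(x)=\chi(x/r-j),\qquad\Omega_j=\Omega\cap\supp\chi_j,\qquad G_j=\|g\|_{L^p(\Omega_j)}.
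$$
Only finitely many $\Omega_j$ are non-empty. They have measure $\lesssim r^d$ and bounded overlap, so that $\sum G_j^p\lesssim1$; and $|\nabla^k\chi_j|\lesssim r^{-k}$ for $k\le2$.

\smallskip\noindent\emph{Step 1: the pieces.} Define
$$
v_j=R_zP(\chi_jg),\qquad v=\sum_j\chi_jv_j,\qquad h_0=\sum_j\chi_jQ(\chi_jg),\qquad h=Ph_0.
$$
Using in turn \eqref{scaled}, then \eqref{apriori} with the hypothesis in $L^q$, and then H\"older's inequality,
\begin{equation}\label{vj}
\|v_j\|_p\lesssim\eps^{-a}[v_j]_{q,\eps}\lesssim\eps^{-a}\|\chi_jg\|_q\lesssim K^aG_j.
\end{equation}
If $\phi\in\Sm$ then $\chi_j\phi$ is tangential and $\dv(\chi_j\phi)=\nabla\chi_j\cdot\phi$. So \eqref{Q} gives
\begin{equation}\label{Qj}
[Q(\chi_jg)]_{p,r}\lesssim G_j,\qquad[Q(\chi_ju)]_{p',r}\lesssim\|u\|_{L^{p'}(\Omega_j)}.
\end{equation}
By bounded overlap, \eqref{Qj} implies that $[h_0]_{p,r}\lesssim1$, and \eqref{vj} implies that $\|v\|_p+r\|\dv v\|_p\lesssim K^a$, because $\dv v=\sum\nabla\chi_j\cdot v_j$. Both $h_0$ and $v$ are tangential, so \eqref{Q} applies once more:
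\begin{equation}\label{vh}
[h]_{p,r}\lesssim1,\qquad\|v\|_p+[Qv]_{p,r}\lesssim K^a.
\end{equation}

\smallskip\noindent\emph{Step 2: an identity.} Since $\sum\chi_j^2=1$ and $u=Pu=f+zP\Delta u$,
$$
\<u,g\>=\sum_j\<\chi_ju,P(\chi_jg)\>+\<u,h\>,\qquad\<u,h\>=\<f,h\>+z\<\Delta u,h\>.
$$
The equations for $v_j$ and $u$ can be written as
\begin{align*}
P(\chi_jg)&=(I-z\Delta)v_j+zQ\Delta v_j,\\
(I-z\Delta)(\chi_ju)&=\chi_j(f-zQ\Delta u)-zc_j,
\end{align*}
where $c_j=2(\nabla\chi_j\cdot\nabla)u+(\Delta\chi_j)u$. As $v_j$ and $\chi_ju$ vanish on $\partial\Omega$, we may move $I-z\Delta$ from one to the other, and we obtain
\begin{equation}\label{identity}
\<u,g\>=\<f,v+h\>+z\<\Delta u,h-Qv\>+\sum_jz\<\Delta v_j,Q(\chi_ju)\>-\sum_jz\<c_j,v_j\>.
\end{equation}

\smallskip\noindent\emph{Step 3: absorption.} Let $M=\|u\|_{p'}+\|f\|_{p'}$. By \eqref{vh} the first term on the right of \eqref{identity} is $\lesssim K^a\|f\|_{p'}$. Lemma \ref{small}, used with exponent $p'$ and then with exponent $p$, together with \eqref{vj}--\eqref{vh}, gives
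\begin{align*}
|z\<\Delta u,h-Qv\>|&\lesssim K^{a-1/p}M,\\
|z\<\Delta v_j,Q(\chi_ju)\>|&\lesssim K^{a-1/p'}G_j\|u\|_{L^{p'}(\Omega_j)},
\end{align*}
while directly from \eqref{vj}
$$
|z\<c_j,v_j\>|\lesssim K^{a-1}G_j\big(\|u\|_{L^{p'}(\Omega_j)}+\eps\|\nabla u\|_{L^{p'}(\Omega_j)}\big).
$$
We sum over $j$ by H\"older's inequality, noting that $\eps\|\nabla u\|_{p'}\lesssim M$ by \eqref{apriori}. Since $p\ge2$ and $a\le1/(2p)$, the three error terms in \eqref{identity} are all $\lesssim K^{-1/(2p)}M$. Hence, by \eqref{dual},
$$
\|u\|_{p'}\le CK^a\|f\|_{p'}+CK^{-1/(2p)}\|u\|_{p'},
$$
with $C$ independent of $z$, $f$, and $K$. The norm $\|u\|_{p'}$ is finite because $u$ is smooth, so it only remains to choose $K\ge1$ with $CK^{-1/(2p)}\le1/2$.
\end{proof}

\begin{corollary}\label{semigroup}
$\|\e^{-\theta A}f\|_p\lesssim\|f\|_p$ for all $\theta>0$ and $f\in\Sm$.
\end{corollary}

\begin{proof}
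Let $\Gamma$ be the boundary of $\{\zeta\in\Sigma:|\zeta|\ge1\}$, oriented upwards. Cauchy's formula, applied to each coefficient of $f$, shows that
$$
\e^{-\theta A}f=\frac1{2\pi\ri}\int_\Gamma\frac{\e^\zeta}{\zeta}\,R_{\theta/\zeta}f\,\d\zeta.
$$
Here $\theta/\zeta\in\Sigma$ and $\e^\zeta/\zeta$ is absolutely integrable on $\Gamma$, so the result follows from \eqref{Rp}.
\end{proof}

\section{Approximation in Lebesgue and Sobolev spaces}\label{main}

The Sobolev spaces in the theorem are
$$
Y^s=\begin{cases}
H^s(\Omega),&0<s<1/2,\\
H^{1/2}_{00}(\Omega),&s=1/2,\\
H^s_0(\Omega),&1/2<s\le1,\\
H^s(\Omega)\cap H^1_0(\Omega),&1<s\le2,
\end{cases}
$$
where $\|u\|_{H^{1/2}_{00}}^2=\|u\|_{H^{1/2}}^2+\int_\Omega|u|^2/\dist(x,\partial\Omega)$. All we need to know about them is that, for complex interpolation,
\begin{equation}\label{interp}
[L^2,H^1_0]_s=Y^s\quad(0<s\le1),\qquad[H^1,H^2]_{s-1}=H^s\quad(1<s\le2);
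\end{equation}
see Lions \& Magenes \cite[Chapter 1, Theorems 9.6, 11.1, 11.6, and 11.7]{LM}.

The following statement comprises Theorems 4.1--4.3 of \cite{FHR}, without the restriction on the dimension made there for the Stokes operator.

\begin{theorem}\label{approx}
Let $A$ be the negative Dirichlet Laplacian or the Stokes operator on a smooth bounded domain $\Omega\subset\R^d$, $d\ge2$. For $u\in L^1(\Omega)$ and $\theta>0$ let $u_\theta$ be either $\e^{-\theta A}u$ or the finite sum $\Pi_\theta u$, as defined in \eqref{ops}. Then $u_\theta$ is smooth, vanishes on $\partial\Omega$, and in the Stokes case has zero divergence. Let $X$ be one of the spaces
$$
\Lp^p\quad(1<p<\infty),\qquad Y^s\cap H\quad(0<s\le2).
$$
If $u\in X$ then $u_\theta\in X$, $\|u_\theta\|_X\le C_X\|u\|_X$ for all $\theta>0$, and $u_\theta\to u$ in $X$ as $\theta\to0^+$.
\end{theorem}

\begin{proof}
\emph{Smoothness.} By (E1), $D(A^k)\subset H^{2k}$ for every integer $k\ge1$. Fix an integer $m>d/4$, so that $D(A^m)\subset L^\infty$. By duality $u\mapsto\sum\<u,w_n\>w_n$ is bounded from $L^1$ into $D(A^{-m})$. Lemma \ref{diagonal}(i) now shows that $T_\theta$ is bounded from $L^1$ into every $D(A^k)$. So $u_\theta$ is smooth and lies in $D(A)$, and hence in each of the spaces $X$.

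\smallskip\noindent\emph{Lebesgue norms.} By Lemma \ref{diagonal}(ii), with $\beta=-\alpha=m$, the difference $\e^{-\theta A}-\Pi_\theta$ is uniformly bounded from $L^1$ into $L^\infty$. With Corollary \ref{semigroup} this gives $\|T_\theta u\|_p\lesssim\|u\|_p$ for $u\in\V$, and so by density for $u\in\Lp^p$. Since $\Delta\V\subset\V$ we have $\V\subset D(A^m)$. Thus for $u\in\V$ Lemma \ref{diagonal}(i) shows that $T_\theta u\to u$ in $L^\infty$, and convergence in $L^p$ for all $u\in\Lp^p$ follows from the uniform bound.

\smallskip\noindent\emph{Sobolev norms.} The norms of $D(A^{1/2})$ and $D(A)$ are equivalent to those of $H^1$ and $H^2$. For $u\in H^1$ set
$$
Ju=\sum_n\lambda_n^{-1}\<\nabla u,\nabla w_n\>w_n.
$$
The functions $\lambda_n^{-1/2}\nabla w_n$ are orthonormal, and $\<\nabla u,\nabla w_n\>=-\<\Delta u,w_n\>$ if $u\in H^2$. So by Bessel's inequality $J$ is bounded from $H^1$ into $D(A^{1/2})$ and from $H^2$ into $D(A)$. If $u\in H^1_0$ and $g\in H$ then
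$$
\<Ju,g\>=\<\nabla u,\nabla A^{-1}g\>=-\<u,\Delta A^{-1}g\>,
$$
so by (E1) the restriction of $J$ to $H^1_0$ extends to a bounded map from $L^2$ into $H$. We use this extension when $s\le1$. Since $J$ fixes each $w_n$, and $Ju=u$ on $H^1_0\cap H$ by an integration by parts, in either case $Ju=u$ for all $u\in Y^s\cap H$.

By Lemma \ref{diagonal}(i), the operators $T_\theta J$ are uniformly bounded and converge strongly to $J$ on both members of each pair in \eqref{interp}. They are therefore uniformly bounded on the interpolation spaces, and they converge strongly to $J$ there because the smaller member of the pair is dense \cite[Theorems 4.1.2 and 4.2.2]{BL}. On $Y^s\cap H$ we have $T_\theta J=T_\theta$ and $J=I$, which completes the proof.
\end{proof}

\section{Conclusion}

Theorem \ref{approx}, with $X=L^4_\sigma$ and $X=H^1_0\cap H$, is the approximation result from which the energy equality for the critical convective Brinkman--Forchheimer equations is derived in \cite{FHR}. That application therefore needs no prior $L^p$ theory of the time-dependent Stokes problem.

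Our argument uses the $W^{2,p}$ estimate for the stationary problem, and each step gains only a fixed factor in the exponent. It does not reach $p=\infty$ or rough domains, for which see \cite{AGH,GS1,GS2,Shen26}. It also relies on the damping in \eqref{ops}, and so does not bear on the question raised in \cite{FHR} of whether suitably chosen unweighted sums of eigenfunctions can be bounded in $L^p$.

\end{document}
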